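\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\wt}{\widetilde}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[H\"older Kakeya sets and interior points]{The sharp H\"older exponent for Kakeya sets to have interior points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map $c$ on the unit ball of $\R^{n-1}$ defines a Kakeya set in $\R^n$, the union of the segments $\{(c(v)+tv,t):0\le t\le1\}$. Fu and Gan proved that this set has positive measure if $c$ is H\"older continuous with exponent greater than $1-(n-1)^{-2}$. We show that it has interior points as soon as the exponent exceeds $1-(n-1)^{-1}$, and that this threshold is sharp for every $n\ge4$: there is a map, H\"older continuous with every smaller exponent, whose Kakeya set is nowhere dense.
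\end{abstract}

\maketitle

\section{Introduction}

This paper is about Kakeya sets in which the segments vary continuously with their direction. We want to know how much regularity forces such a set to contain a ball. Let us first recall what happens when no regularity is imposed.

\begin{theorem}[Besicovitch \cite{Bes}]
For $n\ge2$, there is a compact set of measure zero in $\R^n$ that contains a unit segment in every direction.
\end{theorem}

To speak of regularity we use the parametrization of Fu and Gan \cite{FG}. Let $\mathbb B$ be the closed unit ball of $\R^{n-1}$. For a continuous map $c:\mathbb B\to\R^{n-1}$, define the compact set
\[
K_c=\{(c(v)+tv,\,t): v\in\mathbb B,\ 0\le t\le1\}\subset\R^n .
\]
It contains a segment in the direction $(v,1)$ for each $v\in\mathbb B$.

\begin{theorem}[Fu--Gan \cite{FG}]\label{FGthm}
Let $n\ge3$. If $c\in C^\alpha$ for some $\alpha>\frac{n(n-2)}{(n-1)^2}$, then $K_c$ has positive Lebesgue measure.
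\end{theorem}

\begin{remark}
Here is some background. Continuously parametrized Besicovitch sets were studied by E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, Keleti and M\'ath\'e \cite{JJKM}. They showed that unit segments can be chosen continuously in the direction so that their union has arbitrarily small measure, whereas a continuous choice of full lines in all directions covers everything outside a bounded set. The mechanism behind Theorem \ref{FGthm} is topological. One looks for a point around which the map $v\mapsto c(v)+tv$, $v\in\partial\mathbb B$, has nonzero winding number. Such a point gives a whole ball inside $K_c$.
\end{remark}

\subsection{Interior points of H\"older Kakeya sets}

Theorem \ref{FGthm} leaves open how far this mechanism reaches.

\begin{question}\label{Q1}
For which $\alpha$ does $K_c$ have an interior point for every $c\in C^\alpha$?
\end{question}

We determine the critical exponent in all dimensions $n\ge4$.

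\begin{theorem}[Main theorem]\label{mainthm}
Let $n\ge4$.
\begin{enumerate}
\item If $c\in C^\alpha$ for some $\alpha>\frac{n-2}{n-1}$, then $K_c$ has nonempty interior.
\item There is a map $c$, belonging to $C^\alpha$ for every $\alpha<\frac{n-2}{n-1}$, such that $K_c$ is nowhere dense.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) also holds for $n=3$, and it improves the exponent in Theorem \ref{FGthm}. It is the easy half. It rests on the integrability of the Brouwer degree of H\"older maps, which is known from the work of Olbermann \cite{Olb} and Z\"ust \cite{Zust}. Below the same exponent the degree need not be integrable; see De Lellis and Inauen \cite{DLI}.

The substance of the paper is part (2), which requires much more than a failure of integrability. For our map, \emph{every} degree of $v\mapsto c(v)+tv$ vanishes, on every subdomain and for every $t\in[0,1]$. In particular, the exponent $\frac{n-2}{n-1}$ cannot be lowered by any argument that produces a nonzero winding number. Compact sets whose projections have no stable values were constructed by Sternfeld \cite{Ste} and Dranishnikov \cite{Dra} in connection with Chogoshvili's conjecture. Part (2) is a phenomenon of the same kind, for a graph of optimal regularity.
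\end{remark}

\begin{remark}
We do not determine the Lebesgue measure of the set in part (2), so we claim sharpness for interior points only. We also do not treat the endpoint $\alpha=\frac{n-2}{n-1}$, and the construction does not work for $n=3$.
\end{remark}

\subsection{Key ideas in the proof}

Write $m=n-1$. A point $(z,t)$ lies in $K_c$ exactly when $c(v)+tv-z$ has a zero. We obtain $c$ as a limit of piecewise affine maps. At every stage, and for every $(z,t)$, we keep an integer flow that carries the zeros, counted with sign, to each other or to the boundary, and that stays in the region where the map is small. We call such a flow a \emph{drain}. By Hopf's theorem, a drain allows us to remove all the zeros by a small perturbation.

The main step makes the drains of all points more accurate at once. It improves the accuracy of $m-1$ coordinates by a factor of about $N$, and it refines the grid by a factor of about $N$. When each coordinate has been left out once, we have gained $N^{m-1}$ at the price $N^m$, which gives the exponent $\frac{m-1}{m}$. The step uses a Lipschitz map from a cube in $\R^m$ to $\R^{m-1}$ whose level sets branch. That level sets can branch in this way for $m\ge3$ was shown by Alberti, Bianchini and Crippa \cite{ABC}. We need a version with prescribed boundary values, and we prove it from scratch.

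A second difficulty is that a hole in $K_c$ must be large enough to survive all later perturbations. So the drains of all other points have to avoid it. We arrange in advance that they agree, near the future hole, with the drain that is used to create it. Then we reconnect level sets by thin tunnels, a device familiar from the theory of monotone maps \cite{Wal}.

\subsection{Structure of the paper}

Section \ref{sec2} proves part (1) of Theorem \ref{mainthm}. Section \ref{sec3} sets up grids, degrees and drains. Section \ref{sec4} shows how to remove one point from the Kakeya set, and Section \ref{sec5} deduces part (2). Two extension lemmas are proved in the appendix.

\section{Interior points above the critical exponent}\label{sec2}

Let $m=n-1\ge2$ and $\frac{m-1}{m}<\alpha<1$. We only use that $c$ is continuous on $\mathbb B$ and $C^\alpha$ on $\partial\mathbb B$. As in \cite{BN}, we compute with a smooth extension of the boundary values.

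Let $\bar c$ be the harmonic extension of $c|_{\partial\mathbb B}$. Then $|D\bar c(v)|\lesssim\operatorname{dist}(v,\partial\mathbb B)^{\alpha-1}$. Since $m(1-\alpha)<1$, we have $D\bar c\in L^m(\mathbb B)$. Therefore
\[
V(t)=\int_{\mathbb B}\det(D\bar c+t\,\mathrm{Id})\,dv
\]
is a polynomial of degree $m$, whose leading coefficient is the volume of $\mathbb B$. Fix $t\in(0,1)$ with $V(t)\ne0$, and put $f(v)=\bar c(v)+tv$.

For each small $\rho$, the set $f(\partial\mathbb B)$ is covered by $O(\rho^{1-m})$ balls of radius $O(\rho^\alpha)$. So it has measure zero. The area formula and Sard's theorem now give
\[
V(t)=\int_{\R^m}\deg(f,\mathbb B,z)\,dz .
\]
Hence $\deg(f,\mathbb B,z)\neq0$ for some $z\notin f(\partial\mathbb B)$. The degree depends only on the boundary values and is stable under small perturbations. So for all $(z',t')$ near $(z,t)$, the map $c(v)+t'v$ has nonzero degree at $z'$, and $(z',t')\in K_c$. This proves part (1).

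\section{Preliminaries}\label{sec3}

From now on $m=n-1\ge3$, and $|\cdot|$ is the maximum norm. We construct $c$ on the cube $I=[-1,1]^m\supset\mathbb B$. The letter $C$ denotes constants that depend only on $m$. For $p=(z,t)\in\R^m\times[0,1]$, put
\[
h_p(v)=tv-z .
\]
If $c+h_p$ has no zero on $I$, then $p\notin K_c$.

\subsection{Grids}

When $1/\eta$ is a positive integer, we divide $I$ into closed cubes of side $\eta$, called \emph{$\eta$-cubes}. Their $(m-1)$-dimensional faces are the \emph{$\eta$-faces}. The center of a cube $Q$ is $v_Q$. The hyperplanes $v_a-v_b\in\eta\Z$ cut each $\eta$-cube into $m!$ simplices. A continuous map is \emph{$\eta$-affine} if it is affine on each of them. It is then also $\eta/N$-affine for each positive integer $N$.

The \emph{$\eta$-interpolant} of a map $f$ is the $\eta$-affine map that agrees with $f$ at the vertices. On each $\eta$-cube or $\eta$-face, its values lie in the convex hull of the values of $f$ there.

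The \emph{color} of a vertex $w$ is $\eta^{-1}(w_1+\dots+w_m)$ modulo $m+1$. The vertices of a simplex have distinct colors.

\subsection{Degrees and flows}

We count zeros at a generic point close to $0$. Let $z_j=(e^{-j},e^{-j^2},\dots,e^{-j^m})$. Every nonzero real polynomial has a constant nonzero sign at $z_j$ for large $j$. So $z_j$ eventually stays in one component of the complement of any given compact semialgebraic set of dimension less than $m$.

If $f:I\to\R^m$ is continuous and piecewise affine, and $W$ is a union of grid cubes, let $\deg(f,W)$ be the Brouwer degree of $f$ on $W$ at $z_j$ for large $j$. This is additive in $W$. It is the usual degree at $0$ when $0\notin f(\partial W)$, and it vanishes when $f$ has no zero in $W$.

An \emph{$\eta$-flow} $\phi$ assigns an integer to each cooriented $\eta$-face, with a change of sign when the coorientation is reversed. Faces in $\partial I$ are included. We write $\|\phi\|=\max_\sigma|\phi(\sigma)|$. The \emph{divergence} $\dv\phi(Q)$ is the sum of $\phi$ over the faces of $Q$, cooriented outwards. We write $\dv\phi=\deg f$ if $\dv\phi(Q)=\deg(f,Q)$ for all $\eta$-cubes $Q$.

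For piecewise affine $f,f'$, let $\psi(f,f')(\sigma)$ be the degree at $z_j$, $j$ large, of the homotopy $(1-\tau)f(v)+\tau f'(v)$ on $\sigma\times[0,1]$. The total degree on $\partial(Q\times[0,1])$ is zero. So, with the appropriate orientation, $\psi(f,f')$ is an $\eta$-flow with
\begin{equation}\label{homotopy}
\dv\psi(f,f')=\deg f'-\deg f .
\end{equation}
If $\psi(f,f')(\sigma)\ne0$, the homotopy has a zero in $\sigma\times[0,1]$. If $f,f'$ are $\eta/N$-affine, then $\|\psi(f,f')\|$ is bounded in terms of $m$ and $N$, by B\'ezout's theorem on each prism.

\begin{definition}
For $\omega\in(0,\infty)^m$, let $|y|_\omega=\max_a|y_a|/\omega_a$. An \emph{$(\eta,\omega)$-drain} of $f$ is an $\eta$-flow $\phi$ such that $\dv\phi=\deg f$, and $|f|_\omega\le1$ on every face $\sigma$ with $\phi(\sigma)\ne0$.

A triple $(P,\eta,\omega)$ is \emph{admissible} if
\begin{itemize}
\item $P:I\to\R^m$ is $\eta$-affine;
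\item $|P(v)-P(v')|_\omega\le1$ whenever $v,v'$ lie in one $\eta$-cube;
\item $P+h_p$ has an $(\eta,\omega)$-drain for every $p\in\R^m\times[0,1]$.
\end{itemize}
When $\omega=(\e,\dots,\e)$, we write $\e$ in place of $\omega$.
\end{definition}

Admissibility is preserved when $\omega$ is increased. The next lemma transfers a flow to a finer grid.

\begin{lemma}\label{routing}
Let $f$ be piecewise affine, let $\phi$ be an $\eta$-flow with $\dv\phi=\deg f$, and let $\eta_1=\eta/N$. Suppose that for each $\eta$-cube $Q$ we have a closed set $Z_Q\subset Q$ and a connected, possibly empty, set $Z_Q^*\subset Z_Q$ such that:
\begin{itemize}
\item[(a)] each face $\sigma$ with $\phi(\sigma)\neq0$ contains a point $u_\sigma$ that lies in $Z_Q^*$ for every $Q\supset\sigma$;
\item[(b)] $\deg(f,W)=0$ whenever $W\subset Q$ is a union of $\eta_1$-cubes with $W\cap Z_Q^*=\emptyset$ and $\partial W\cap Z_Q\subset\partial Q$.
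\end{itemize}
Then there is an $\eta_1$-flow $\phi_1$ with $\dv\phi_1=\deg f$, such that each face with $\phi_1\ne0$ lies in some $Q$ and meets $Z_Q$, and
\[
\|\phi_1\|\le2m\|\phi\|+\max_Q\sum_{Q'\subset Q}|\deg(f,Q')| .
\]
Here $Q'$ runs over $\eta_1$-cubes. The values of $\phi_1$ in $Q$ depend only on the data in $Q$.
\end{lemma}

\begin{proof}
Join two adjacent $\eta_1$-cubes of $Q$ by an edge if their common face meets $Z_Q$. All the cubes of $Q$ containing a given point of $Z_Q$ belong to one component of this graph. So the components cut $Z_Q$ into disjoint closed pieces, and the union $W$ of each component satisfies $\partial W\cap Z_Q\subset\partial Q$. At most one component meets $Z_Q^*$; call it the main one. By (b), the others have degree zero.

For each $\sigma$ with $\phi(\sigma)\ne0$, put the whole value $\phi(\sigma)$ on one $\eta_1$-face of $\sigma$ containing $u_\sigma$. By (a), the adjacent $\eta_1$-cubes belong to main components. Since $\dv\phi(Q)=\deg(f,Q)$, the differences between the required and the present divergences sum to zero on every component. We correct them along a spanning tree of the component. Each value used is at most the sum of the absolute values of these differences, which gives the bound.
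\end{proof}

\subsection{Two extension lemmas}

The following lemmas are proved in the appendix. Both use $m\geq 3$. In them, $Q$ is a closed cube in $\R^m$.

\begin{lemma}\label{junction}
Let $U:\partial Q\to\R^{m-1}$ be continuous, and affine and injective on each $(m-1)$-simplex of a triangulation of $\partial Q$. Then $U$ has a Lipschitz extension to $Q$ such that, for every convex $E\subset\R^{m-1}$, the set $\partial Q\cap U^{-1}(E)$ lies in one component of $U^{-1}(E)$.
\end{lemma}

\begin{lemma}\label{tunnel}
Let $\de>0$. Let $Y\subset\R^m$ be either a convex set or a set $\{|y|\ge r\}$ with $r\ge2\de$. For every Lipschitz $g_0:Q\to Y$, there are a Lipschitz $g:Q\to Y$ equal to $g_0$ on $\partial Q$, and a set $T\subset\operatorname{int}Q$, with the following properties. The set $g(T)$ has measure zero. Any $u,u'\in Q\setminus T$ with $|g(u)-g(u')|\le\de$ lie in one component of $\{v\in Q:|g(v)-g(u)|\le4\de\}$.
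\end{lemma}

Neither lemma bounds the Lipschitz constant. We will get uniform bounds by applying them to finitely many maps only.

\section{Removing a point from the Kakeya set}\label{sec4}

The purpose of this section is the following result. The $C^\beta$ norm includes the supremum norm.

\begin{theorem}\label{roundthm}
Let $0<\alpha<\frac{m-1}{m}$. There are constants $N=N(m,\alpha)$ and $L=L(m,\alpha)$ with the following property. Let $(P,\eta,\e)$ be admissible with $N^3\eta\le\e$, and let $p\in\R^m\times[0,1]$. Then there is $\rho>0$ such that for every $\lambda>0$ we can find an admissible triple $(P',\eta',\e')$ satisfying
\begin{gather*}
|P'+h_p|\ge\rho\ \text{ on }I,\qquad \eta'/\e'\le\lambda,\qquad \e'/(\eta')^{\alpha}\le\lambda,\\
\|P'-P\|_{C^\beta}\le L\,\e/\eta^{\beta}\quad\text{for all }0\le\beta\le\alpha .
\end{gather*}
\end{theorem}

The proof has three parts. We first refine admissible triples. Next we make the drains of other points agree with the drain of $p$ near the future hole. Finally we make the hole.

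\subsection{Refinement}

Put $S=2m$, and let $N\ge S$ be an integer.

\begin{proposition}\label{refine}
There are constants $A=A(m)\ge1$ and $D=D(m,N)\geq 1$ such that the following holds. Let $(P,\eta,\omega)$ be admissible with $N^3\eta\le\min_b\omega_b$, and fix an index $a$. Put
\[
\eta'=\frac{\eta}{NS},\qquad \omega'_a=A\omega_a,\qquad \omega'_b=\frac{A\omega_b}{N}\quad(b\ne a).
\]
Then there is $P'$ with $|P'-P|_\omega\le A$ such that $(P',\eta',\omega')$ is admissible.

Moreover, let $h,h':I\to\R^m$ be piecewise affine and $1$-Lipschitz, with $|h-h'|\le N^2\eta$. Every $(\eta,\omega)$-drain $\phi$ of $P+h$ determines an $(\eta',\omega')$-drain $\phi'$ of $P'+h'$, in such a way that:
\begin{itemize}
\item[(i)] the values of $\phi'$ in an $\eta$-cube $Q$ depend only on $h|_Q$, $h'|_Q$ and the values of $\phi$ on the faces of $Q$;
\item[(ii)] if $h=h'$ is affine, then $\|\phi'\|\le\frac12\|\phi\|+D$.
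\end{itemize}
\end{proposition}

\begin{proof}
We may take $a=m$. We write $\bar y$ for the first $m-1$ coordinates of $y$. We divide the $b$-th coordinate of every map by $\omega_b$. After this, $P$ oscillates by at most $1$ on each $\eta$-cube, $h$ and $h'$ oscillate by at most $1/N$ on each $\eta$-cube, and $|h-h'|\le1/N$.

\medskip
\noindent\emph{Step 1: the map $P'$.}
Fix once and for all $\xi_0,\dots,\xi_m\in\R^{m-1}$ whose coordinates are algebraically independent over $\mathbb Q$. In each $\eta$-face $\sigma$, take an $(m-1)$-simplex $\Delta_\sigma$ of the $\eta/3$-triangulation that lies in the relative interior of $\sigma$.

We define an $\eta/3$-affine map $U$ from the union of the $\eta$-faces to $\R^{m-1}$. A vertex $w$ of color $i$ receives a value in $\Z^{m-1}+\xi_i$. If $w$ is not a vertex of any $\Delta_\sigma$, we take $|U(w)-\bar P(w)|\le1$. At the vertices of $\Delta_\sigma$ we take values within distance $C$ of $\bar P(\sigma)$, whose convex hull $\Sigma_\sigma$ contains the closed $1$-neighborhood of $\bar P(\sigma)$. All vertex values in $\sigma$ then lie in $\Sigma_\sigma$, so
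\begin{equation}\label{onto}
U(\sigma)=\Sigma_\sigma .
\end{equation}
By algebraic independence, $U$ is injective on each $(m-1)$-simplex.

Extend $U$ to each $\eta$-cube $Q$ by Lemma \ref{junction}. After rescaling $Q$ to the unit cube and subtracting an integer vector, $U|_{\partial Q}$ belongs to a finite list that depends only on $m$. So we can arrange that $U$ is $C/\eta$-Lipschitz.

Let $\bar P'$ be the $\eta'$-interpolant of $U$, and let $P'_m=P_m$. Then $|P'-P|\le C$ and $|\bar P'-U|\le C/N$. The oscillation of $\bar P'$ on an $\eta'$-cube is at most $C/N$. Also $\bar P'(\sigma)\subset\Sigma_\sigma$ for every $\eta$-face $\sigma$.

\medskip
\noindent\emph{Step 2: routing the flow.}
Put $f=P+h$, $f'=P'+h'$ and $\chi=\phi+\psi(f,f')$. By \eqref{homotopy}, $\dv\chi=\deg f'$. Let $\sigma$ be an $\eta$-face with $\chi(\sigma)\ne0$. We claim that for some $u\in\sigma$,
\begin{equation}\label{open}
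|f'_m(u)|\le2,\qquad \operatorname{dist}(-\bar h'(u),\Sigma_\sigma)\le1/N .
\end{equation}
If $\phi(\sigma)\ne0$, this follows from $|f|\le1$ on $\sigma$. Otherwise the homotopy from $f$ to $f'$ has a zero $(u,\tau)$ with $u\in\sigma$. Then \eqref{open} follows because $P'_m=P_m$ and $(1-\tau)\bar P(u)+\tau\bar P'(u)\in\Sigma_\sigma$.

Let $u_\sigma$ minimize $|U+\bar h'|$ on $\sigma$. By \eqref{onto} and \eqref{open}, the minimum is at most $2/N$.

If $|f'_m|>2$ throughout $Q$, put $Z_Q=\emptyset$. Otherwise put
\[
Z_Q=\{v\in Q:\ |U(v)+\bar h'(v_Q)|\le C_0/N\}.
\]
We take $C_0=C_0(m)$ so large that this set contains all zeros of $\bar f'$ in $Q$, and all the points $u_\sigma$ with $\sigma\subset Q$ and $\chi(\sigma)\neq 0$. By Lemma \ref{junction}, $Z_Q\cap\partial Q$ lies in a single component $Z_Q^*$ of $Z_Q$. We take $Z_Q^*=\emptyset$ if $Z_Q\cap\partial Q=\emptyset$.

Condition (a) of Lemma \ref{routing} now holds. Let $W$ be as in (b). If $|f'_m|>2$ on $Q$, then $\deg(f',W)=0$. Otherwise $\partial W\cap Z_Q=\emptyset$, so $\bar f'$ has no zero on $\partial W$. Deforming $f'_m$ to the constant $1$ shows that $\deg(f',W)=0$ again.

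We get an $\eta/N$-flow $\chi_1$ with $\dv\chi_1=\deg f'$. If an $\eta/N$-cube has a face with $\chi_1\neq 0$, or contains a zero of $f'$, then on this cube
\begin{equation}\label{small}
|\bar f'|\le C/N,\qquad |f'_m|\le C .
\end{equation}
If $h=h'$ is affine, then $f$ and $f'$ are $\eta'$-affine, so $\|\chi_1\|\le2m\|\phi\|+O_{m,N}(1)$.

\medskip
\noindent\emph{Step 3: spreading the flow.}
Divide the value of $\chi_1$ on each $\eta/N$-face among its $S^{m-1}$ $\eta'$-faces, in integer parts that are as equal as possible. It remains to define $\phi'$ inside each $\eta/N$-cube $R$. If $\chi_1$ vanishes on $\partial R$ and $f'$ has no zero in $R$, we use zero.

Otherwise, let $\chi_b^-$ and $\chi_b^+$ be the values of $\chi_1$ on the two faces of $R$ normal to the coordinate vector $e_b$, both cooriented by $e_b$. To an $\eta'$-face normal to $e_b$, at relative height $s\in[0,1]$ in $R$, assign the real number
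\[
S^{1-m}\big((1-s)\chi_b^-+s\chi_b^+\big).
\]
This real flow has divergence $S^{-m}\deg(f',R)$ on each $\eta'$-cube of $R$. Replace its values on $\partial R$ by the integers already chosen. The differences between $\deg f'$ and the divergence then sum to zero over $R$, and we correct them along a spanning tree. If $h=h'$ is affine, these corrections are $O_{m,N}(1)$.

Finally we round to integers. No $\eta'$-cube has exactly one face with a non-integer value. So if there are such faces, some of them form a cycle in the dual graph. We add a constant along the cycle until one value becomes an integer, and we repeat. This changes each value by less than $1$ and does not change the divergence.

The result is an $\eta'$-flow $\phi'$ with $\dv\phi'=\deg f'$. By \eqref{small}, it is an $(\eta',\omega')$-drain if $A=A(m)$ is large. Property (ii) holds because $S^{m-1}\ge4m$. Property (i) holds if all choices in Steps 2 and 3 are made by fixed rules. Taking $h=h'=h_p$ shows that $(P',\eta',\omega')$ is admissible.
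\end{proof}

The hypothesis $N^3\eta\le\min_b\omega_b$ passes to the new triple. Starting from $(P,\eta,\e)$, apply Proposition \ref{refine} with $a=1,\dots,m$ in turn. We call this a \emph{cycle}. It produces an admissible triple $(P',\eta',\e')$ with
\begin{equation}\label{cycle}
\eta'=(NS)^{-m}\eta,\qquad \e'=A^mN^{1-m}\e,\qquad |P'-P|\le A_1\e,
\end{equation}
where $A_1=mA^m$. Since $m\alpha<m-1$, we can now fix $N=N(m,\alpha)\geq S$ so that
\[
A^mN^{1-m}(NS)^{m\alpha}\le\tfrac12 .
\]
Then each cycle multiplies $\eta/\e$, and $\e/\eta^\beta$ for all $0\le\beta\le\alpha$, by at most $\frac12$.

\subsection{Matching the drains}

Let $(P,\eta,\e)$ and $p=(z,t)$ be as in Theorem \ref{roundthm}. Let $(P_j,\eta_j,\e_j)$ be the triple obtained from $(P,\eta,10\e)$ after $j$ cycles. Fix an $(\eta,\e)$-drain $\phi_0$ of $P+h_p$. Applying Proposition \ref{refine} with $h=h'=h_p$ at each step, we obtain $(\eta_j,\e_j)$-drains $\phi_j$ of $P_j+h_p$. By (ii),
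\begin{equation}\label{load}
\|\phi_j\|\le3D\qquad\text{for all large }j .
\end{equation}

\begin{lemma}\label{match}
Let $0<r\le\eta^2/4$ and $p'=(z',t')\in\R^m\times[0,1]$. Put $k=h_{p'}-h_p$ and $B=\{v\in I:|k(v)|\le r\}$. For each $j$, there are a piecewise affine map $\wt k$ with $|\wt k-k|\le r+N^2\eta_j$, and an $(\eta_j,\e_j)$-drain $\wt\phi$ of $P_j+h_p+\wt k$, such that $\wt k=0$ and $\wt\phi=\phi_j$ on every $\eta_j$-cube that meets $B$.
\end{lemma}

\begin{proof}
After $i$ single refinement steps, the mesh is $\de_i=(NS)^{-i}\eta$. Put $\de_{-1}=\eta$. For $i\geq 0$, let $k_i$ be obtained by applying the function
\[
s\mapsto\operatorname{sign}(s)\max\{|s|-r-\de_{i-1},\,0\}
\]
to each coordinate of $k$. The $a$-th coordinate of $h_p+k_i$ is a piecewise affine function of $v_a$ with slopes $t$ and $t'$. So $h_p+k_i$ is $1$-Lipschitz. We also have
\[
|k_i-k_{i+1}|\le N^2\de_i,\qquad |k_i-k|\le r+N^2\de_i .
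\]
Since $k$ is $1$-Lipschitz, both $k_i$ and $k_{i+1}$ vanish on each $\de_i$-cube that meets $B$.

We apply Proposition \ref{refine} with $h=h_p+k_i$ and $h'=h_p+k_{i+1}$. By (i), agreement with the drain of $p$ on the cubes meeting $B$ passes from each step to the next. So we may take $\wt k=k_{mj}$, provided we find an $(\eta,10\e)$-drain of $\wt f=P+h_p+k_0$ that equals $\phi_0$ on the $\eta$-cubes meeting $B$.

The map $\wt f$ is within $2\eta\le\e$ of $P+h_{p'}$, and it oscillates by at most $2\e$ on each $\eta$-cube. Add $\psi(P+h_{p'},\wt f)$ to an $(\eta,\e)$-drain of $P+h_{p'}$. This gives an $(\eta,3\e)$-drain $\chi$ of $\wt f$. If $B=\emptyset$, we are done. Otherwise there are two cases.

\begin{itemize}
\item $|t-t'|\le2r/\eta$. Then $|k|\le r+4r/\eta\le r+\eta$ on $I$. So $k_0=0$, and we use $\phi_0$ itself.

\item $|t-t'|>2r/\eta$. Then $B$ is a box with sides shorter than $\eta$. The $\eta$-cubes meeting it form a box $X$ with sides at most $2\eta$, on which $\wt f=P+h_p$. Replace $\chi$ by $\phi_0$ on the faces in $X$. If this changes anything, then $|\wt f|\le3\e$ at some point of $X$. In that case $|\wt f|\le9\e$ on $X$ and on the layer of cubes surrounding $X$.

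The divergence can now be wrong only in this layer. If $X\cap\partial I=\emptyset$, the layer is connected through faces, and the errors sum to zero because $\chi$ and $\phi_0$ have the same total flux through $\partial X$. If $X$ meets $\partial I$, each face-connected part of the layer has a face on $\partial I$. Either way, the errors can be corrected by a flow within the layer.\qedhere
\end{itemize}
\end{proof}

\subsection{Making a hole}

\begin{proposition}\label{hole}
There is an integer $\Lambda=\Lambda(m,N)$ such that, for all large $j$, there is an admissible triple $(P_*,\eta_*,\e_*)$ with
\[
\eta_*=\eta_j/\Lambda,\qquad N^3\eta_*\le\e_*\le\e_j,\qquad |P_*-P_j|\le\Lambda\e_j,\qquad |P_*+h_p|\ge10A_1\e_* .
\]
\end{proposition}

\begin{proof}
We divide all maps by $\e_j$. Then $f=P_j+h_p$ oscillates by at most $2$ on each $\eta_j$-cube. In this proof, $Q$ and $\sigma$ denote $\eta_j$-cubes and $\eta_j$-faces.

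\medskip
\noindent\emph{Step 1: rounding.}
Fix once and for all $\zeta_0,\dots,\zeta_m\in\R^m$ with algebraically independent coordinates. Let $f^\flat$ be an $\eta_j$-affine map with $|f^\flat-f|\le1$, whose value at each vertex of color $i$ lies in $\Z^m+\zeta_i$. Its values at the vertices of an $(m-1)$-simplex are linearly independent, so $f^\flat$ has no zero there. If $|f^\flat|\le1$ somewhere on the simplex, these values belong to a fixed finite set. Hence there is $r_0=r_0(m)\in(0,\frac14)$ such that $f^\flat$ maps every face $\sigma$ into
\[
Y=\{y\in\R^m:|y|\ge r_0\}.
\]
Put $\kappa=r_0/(1000A_1)$. We take $j$ so large that \eqref{load} holds, $r_0\e_j\le\eta^2/4$, and $\eta_j\le\kappa\e_j$.

\medskip
\noindent\emph{Step 2: a map into $Y$.}
For each $\sigma$, choose a closed cube $E_\sigma\subset\R^m$ of side at most $C$, with vertices in $(\Z+\frac12)^m$, that contains the closed $3$-neighborhood of $f^\flat(\sigma)$. Either $E_\sigma\supset\{|y|\le\frac12\}$ or $E_\sigma\subset\{|y|\ge\frac12\}$. Put
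\[
n_\sigma=-\phi_j(\sigma)-\psi(f,f^\flat)(\sigma).
\]
By \eqref{load}, $|n_\sigma|\le3D+C$. If $n_\sigma\ne0$, then $|f^\flat|\le2$ somewhere on $\sigma$, so $0\in E_\sigma$.

Choose a Lipschitz map $g:\sigma\to E_\sigma\cap Y$, equal to $f^\flat$ on $\partial\sigma$, such that
\begin{equation}\label{faces}
\psi(f^\flat,g)(\sigma)=n_\sigma,\qquad g(\sigma)\text{ is $\kappa$-dense in }E_\sigma\cap Y .
\end{equation}
Here $\psi(f^\flat,g)(\sigma)$ is an ordinary degree at $0$, since the homotopy maps $\partial(\sigma\times[0,1])$ into $Y$. To get $g$, deform $f^\flat$ so that it is constant on two small balls in $\sigma$. On the first, insert a sphere of the required degree around $0$. On the second, insert a radial map that runs along a $\kappa$-dense path in the connected set $E_\sigma\cap Y$.

The degree of $g|_{\partial Q}$ around $0$ is
\[
\deg(f^\flat,Q)+\sum_{\sigma\subset Q}n_\sigma=\deg(f,Q)-\dv\phi_j(Q)=0 .
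\]
By Hopf's theorem, $g$ extends to a Lipschitz map $Q\to Y$. We then modify the extension by Lemma \ref{tunnel} with $\de=8\kappa$, and we write $T_Q$ for the exceptional set. If the convex hull of $g(\partial Q)$ lies in $Y$, we use this convex hull as the target in both operations.

The data for these choices are the vertex values of $f^\flat$ and the integers $n_\sigma$. For cubes on which $|f^\flat|\le C$ somewhere, there are only finitely many possibilities, depending on $m$ and $N$. For the other cubes, all $n_\sigma$ vanish and all targets are convex. There we make the choices commute with integer translations of the values, and again finitely many possibilities remain. Therefore $g$ is $\Lambda_0/\eta_j$-Lipschitz and $|g-f|\le\Lambda_0$, for some $\Lambda_0=\Lambda_0(m,N)$.

Take $\Lambda$ large, so that $g$ oscillates by at most $\kappa$ on each $\eta_*$-cube. Let $\hat g$ be the $\eta_*$-interpolant of $g$, so that $|\hat g-g|\le\kappa$. Define
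\[
P_*=\hat g-h_p,\qquad \e_*=40\kappa\e_j .
\]
We have $|\hat g|\ge r_0-\kappa\ge400A_1\kappa$. So all the stated inequalities hold if $\Lambda=\Lambda(m,N)$ is large enough. The first two conditions for admissibility also hold. It remains to find drains.

\medskip
\noindent\emph{Step 3: no flux passes through the hole.}
Fix $p'$, put $k=h_{p'}-h_p$, and let $f'=P_*+h_{p'}=\hat g+k$. The map $k$ oscillates by at most $\kappa$ on each $Q$. Take $\wt k$ and $\wt\phi$ from Lemma \ref{match} with $r=r_0\e_j$. In our normalization $B=\{|k|\le r_0\}$ and $|\wt k-k|\le1$. The $\eta_j$-flow
\begin{equation}\label{chi}
\chi=\wt\phi+\psi(f+\wt k,\,f^\flat+\wt k)+\psi(f^\flat+\wt k,\,f')
\end{equation}
satisfies $\dv\chi=\deg f'$. We claim that
\begin{equation}\label{noflux}
\chi(\sigma)=0\quad\text{if }|k|<r_0-\kappa\text{ throughout }\sigma .
\end{equation}
Indeed, such a face lies in $B$, so $\wt k=0$ and $\wt\phi=\phi_j$ on it. Also $|f'-g|<r_0$ on $\sigma$. The homotopy from $f^\flat$ to $g$ has modulus at least $r_0$ on $\partial(\sigma\times[0,1])$, so $\psi(f^\flat,f')(\sigma)=\psi(f^\flat,g)(\sigma)=n_\sigma$. Now \eqref{noflux} is the definition of $n_\sigma$.

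\medskip
\noindent\emph{Step 4: routing the remaining flux.}
Suppose $\chi(\sigma)\ne0$. We first check that $-k(u)\in E_\sigma$ for some $u\in\sigma$. If one of the first two terms in \eqref{chi} is nonzero on $\sigma$, then $|f^\flat(u)+k(u)|\le3$ for some $u\in\sigma$. If the third is nonzero, then for some $(u,\tau)$,
\[
-k(u)=(1-\tau)(f^\flat+\wt k-k)(u)+\tau\hat g(u)\in E_\sigma .
\]
By \eqref{noflux}, $|k(u)|\ge r_0-2\kappa$. So $-k(u)$ is within $2\kappa$ of $E_\sigma\cap Y$. Write $y_Q=-k(v_Q)$. By \eqref{faces}, there is $u_\sigma\in\sigma$ with $|g(u_\sigma)-y_Q|\le4\kappa$ for each $Q\supset\sigma$.

Put $Z_Q=\{v\in Q:|g(v)-y_Q|\le36\kappa\}$. By Lemma \ref{tunnel}, all points of $Q\setminus T_Q$ with $|g-y_Q|\le4\kappa$ lie in one component $Z_Q^*$ of $Z_Q$. We take $Z_Q^*=\emptyset$ if there are no such points. Condition (a) of Lemma \ref{routing} holds.

Let $W$ be a union of $\eta_*$-cubes as in (b). Since $\partial Q\cap T_Q=\emptyset$, we have $|g-y_Q|>4\kappa$ on $\partial W$. Choose $y\notin g(T_Q)$ with $|y-y_Q|\le\kappa$. Since $|f'-(g-y)|\le3\kappa$ on $Q$, the number $\deg(f',W)$ is the degree of $g$ on $W$ at $y$. But every preimage of $y$ in $Q$ lies in $Z_Q^*$, which misses $W$. So $\deg(f',W)=0$.

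Lemma \ref{routing} gives an $\eta_*$-flow with divergence $\deg f'$, carried by faces on which $|f'|\le39\kappa$. This is the required drain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roundthm}]
Pass from $(P,\eta,10\e)$ to $(P_j,\eta_j,\e_j)$, and then to $(P_*,\eta_*,\e_*)$ by Proposition \ref{hole}. Put $\rho=8A_1\e_*$. Given $\lambda$, run further cycles until $\eta'/\e'\le\lambda$ and $\e'/(\eta')^\alpha\le\lambda$. By \eqref{cycle}, $|P'-P_*|\le2A_1\e_*$. So $|P'+h_p|\ge\rho$.

It remains to estimate the $C^\beta$ norm. The map in an admissible triple with parameters $(\hat\eta,\hat\e)$ is $m\hat\e/\hat\eta$-Lipschitz. Consider a cycle, or the application of Proposition \ref{hole}, that starts from these parameters. It changes the map by a function of size $O_{m,N}(\hat\e)$ and Lipschitz constant $O_{m,N}(\hat\e/\hat\eta)$. This function has $C^\beta$ norm $O_{m,N}(\hat\e/\hat\eta^\beta)$. The ratio $\hat\e/\hat\eta^\beta$ starts at $10\e/\eta^\beta$. It is at least halved by each cycle, and it is multiplied by at most $\Lambda$ once. Summing the geometric series gives the bound.
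\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec5}

Part (1) was proved in Section \ref{sec2}. For part (2), we apply Theorem \ref{roundthm} repeatedly to remove a dense set of points.

Let $p_1,p_2,\dots$ be dense in $\R^m\times[0,1]$. Let $0<\alpha_1<\alpha_2<\cdots$ increase to $\frac{m-1}{m}$, and let $N_i,L_i$ be the constants of Theorem \ref{roundthm} for $\alpha_i$.

We start with $c_0=0$, $\eta^{(0)}=1$ and $\e^{(0)}=N_1^3$. This triple is admissible. Indeed, if $h_p$ has no zero on $I$, the zero flow is a drain. Otherwise $|h_p|\le2$ on $I$, and any flow with the right divergence is a drain. Such a flow exists because faces in $\partial I$ are allowed.

Suppose that $(c_{i-1},\eta^{(i-1)},\e^{(i-1)})$ is admissible and $N_i^3\eta^{(i-1)}\le\e^{(i-1)}$. Apply Theorem \ref{roundthm} with $\alpha_i$ and $p_i$. It gives a number $\rho_i>0$ that does not depend on $\lambda$. Taking $\lambda$ small, we get an admissible triple $(c_i,\eta^{(i)},\e^{(i)})$ with
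\[
|c_i+h_{p_i}|\ge\rho_i,\qquad N_{i+1}^3\eta^{(i)}\le\e^{(i)},\qquad
\frac{L_{i+1}\e^{(i)}}{(\eta^{(i)})^{\alpha_i}}\le2^{-i-1}\min\{1,\rho_1,\dots,\rho_i\}.
\]
The next application of the theorem, with $\beta=\alpha_i$, then gives
\[
\|c_{i+1}-c_i\|_{C^{\alpha_i}}\le2^{-i-1}\min\{1,\rho_1,\dots,\rho_i\}\qquad(i\geq 1).
\]
So the maps $c_i$ converge to a map $c$ in $C^\alpha(I)$ for every $\alpha<\frac{m-1}{m}=\frac{n-2}{n-1}$. Moreover $|c-c_i|\le\rho_i/2$ for every $i\ge1$. Hence $c+h_{p_i}$ has no zero, and $p_i\notin K_c$.

The compact set $K_c\subset\R^m\times[0,1]$ thus misses a dense subset of $\R^m\times[0,1]$. It is nowhere dense. \qed

\appendix
\section{Lipschitz extensions with connected level sets}

We prove Lemmas \ref{junction} and \ref{tunnel}. The assumption $m\ge3$ lets us join pairs of points by disjoint arcs.

Let $f$ map the boundary of a cube to $\R^{m-1}$. A \emph{port} of $f$ is an $(m-1)$-dimensional convex polytope, contained in a face, on which $f$ is affine and injective. Its \emph{sign} records whether $f$ preserves orientation there, the face being oriented as part of the boundary of its own cube.

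\begin{lemma}\label{wiring}
Let $J$ be a cube, and let $J_1,\dots,J_l$ be disjoint closed cubes in its interior. Let $f:\partial J\cup\bigcup_i\partial J_i\to\R^{m-1}$ be Lipschitz. Suppose that $\Delta_1,\dots,\Delta_q\subset\partial J$ and $\Delta'_1,\dots,\Delta'_q\subset\bigcup_i\partial J_i$ are ports with disjoint relative interiors, and that $\Delta_j$ and $\Delta_j'$ have the same sign and the same image for each $j$. Then $f$ has a Lipschitz extension to $J\setminus\bigcup_i\operatorname{int}J_i$, such that each point of $\Delta_j$ is joined to a point of $\Delta_j'$ by a path on which $f$ is constant.
\end{lemma}

\begin{proof}
We first separate the ports. If $\Delta$ is one of them, let $o$ be its barycenter, and let $\|\cdot\|_\Delta$ be the Minkowski functional of $\Delta-o$. For $0\le s\le1$, put
\[
\pi_s(u)=o+\min\{1+s,\ \|u-o\|_\Delta^{-1}\}\,(u-o),\qquad u\in\Delta .
\]
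Off the ports, put $\pi_s(u)=u$. This is Lipschitz in $(u,s)$. On thin disjoint collars of the cube boundaries, with coordinates $(u,s)$, extend $f$ as $f(\pi_s(u))$. The extension is constant along each path $s\mapsto(o+\frac{u-o}{1+s},\,s)$, $u\in\Delta$. At $s=1$, each port has been replaced by a copy of half the size, with the same sign and image. So we may assume that the ports are disjoint and lie in the relative interiors of faces.

The open set $\operatorname{int}J\setminus\bigcup_iJ_i$ is connected. Since $m\ge3$, we can join the barycenters of $\Delta_j$ and $\Delta'_j$ in it by pairwise disjoint smooth arcs that are normal to the boundary at both ends. Thicken the arcs to thin disjoint tubes, and widen each tube near its ends to fit the two ports. The signs agree and $GL^+(m-1,\R)$ is connected, so the framing can be chosen to match $f$ at both ends. We obtain smooth embeddings
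\[
\Phi_j:f(\Delta_j)\times[0,1]\to J\setminus\textstyle\bigcup_i\operatorname{int}J_i
\]
with disjoint images. They meet the boundary only at their ends, where they are right cylinders. The maps $\Phi_j(\cdot,0)$ and $\Phi_j(\cdot,1)$ are the inverses of $f|_{\Delta_j}$ and $f|_{\Delta_j'}$.

Define $f(\Phi_j(y,s))=y$. On the union of the cube boundaries and the tubes, $f$ is locally Lipschitz, hence Lipschitz by compactness. Extend it by McShane's theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{junction}]
Let $q$ be the number of $(m-1)$-simplices in the triangulation. We may assume that $U(\partial Q)\subset G=[0,1]^{m-1}$.

We first build a self-similar junction. Let $J$ be the unit cube of $\R^m$. Choose a Lipschitz map $F:\partial J\to\R^{m-1}$ with $2q$ disjoint ports, $q$ of each sign, each mapped onto $G$. Divide $G$ into $b^{m-1}$ cubes $G_i$ of side $1/b$. If the integer $b$ is large, the interior of $J$ contains $b^{m-1}$ disjoint closed cubes $J_i$ of side $1/b$. Transplant $F|_{\partial J}$ to $\partial J_i$ by the homotheties $J\to J_i$ and $G\to G_i$. Pair the part of the $j$-th port of $J$ that is mapped onto $G_i$ with the $j$-th port of $J_i$. Lemma \ref{wiring} extends $F$ to $J\setminus\bigcup_i\operatorname{int}J_i$.

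Transplant this extension into each $J_i$ by the same homotheties, and repeat indefinitely. The source and the target are scaled by the same factor, so the Lipschitz constant is the same in every generation. If we stop after finitely many generations and fill the remaining cubes with transplants of one fixed Lipschitz extension of $F|_{\partial J}$, we get maps on $J$ that are uniformly Lipschitz. They converge uniformly to a Lipschitz map $F:J\to\R^{m-1}$.

Given $y\in G$, choose a nested sequence of subcubes of $G$ containing $y$, one from each generation. The corresponding cubes in $J$ shrink to a point $x$. In each of the $2q$ ports of $J$, start at the point with value $y$ and follow the paths of Lemma \ref{wiring} through these nested cubes. Each of the resulting paths ends at $x$, and $F=y$ along it. So these $2q$ points lie in one path component of $F^{-1}(y)$.

Now place a scaled copy of $J$, carrying the map $F$ with unchanged values, in the interior of $Q$. Each simplex $\Delta$ of $\partial Q$ is a port of $U$. Assign to it its own port of $J$ of the same sign, and pair it with the part of that port which is mapped onto $U(\Delta)$. Lemma \ref{wiring} completes the extension of $U$ to $Q$.

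Let $u,u'\in\partial Q\cap U^{-1}(E)$. Each of them is joined to the first port of $J$ by a path on which $U$ is constant. On the segment in this port between the two endpoints, $U$ takes values in $[U(u),U(u')]\subset E$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tunnel}]
We use two properties of $Y$. First, it is simply connected, since $m\ge3$. Second, any $y,y'\in Y$ with $|y-y'|\le3\de$ are joined by a polygonal path in $Y$ that stays within $3\de$ of $y$. For convex $Y$ this is clear. For $Y=\{|y|\ge r\}$, choose an index $a$ with $|y_a|\ge r$. Change the other coordinates of $y$ to those of $y'$ first, and the $a$-th coordinate last. This path stays in $Y$ because $3\de<2r$.

Divide $Q$ into closed subcubes on which $g_0$ oscillates by at most $\de$. For each pair of distinct subcubes whose images are within distance $\de$, choose a segment $\ell$ joining interior points of the two. Since $m\ge3$, generic choices give pairwise disjoint segments. Take $\rho>0$ so small that their closed Euclidean $2\rho$-neighborhoods are disjoint and lie in $\operatorname{int}Q$. Let $T$ be the union of their open $\rho$-neighborhoods.

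For $v$ near $\ell$, let $x(v)$ be the nearest point of $\ell$, and let $d(v)$ be the Euclidean distance to it. Define $\pi:Q\setminus T\to Q$ to be the identity outside the $2\rho$-neighborhoods, and put
\[
\pi(v)=x(v)+2\,\frac{d(v)-\rho}{d(v)}\,\big(v-x(v)\big)\qquad\text{if }\rho\le d(v)\le2\rho .
\]
This is a Lipschitz surjection from a compact set. Its fibers are points, $(m-2)$-spheres and hemispheres, all of which are connected. So the preimage of each subcube is connected. Put $g=g_0\circ\pi$ on $Q\setminus T$.

The values of $g_0$ at the endpoints of $\ell$ differ by at most $3\de$. By the two properties of $Y$, there is a Lipschitz homotopy $\Theta:\ell\times[0,1]\to Y$ with fixed endpoints, such that $\Theta(\cdot,1)=g_0|_\ell$ and $\Theta(\cdot,0)$ is a short path as above. For $d(v)\le\rho$, put
\[
g(v)=\Theta\big(x(v),\,d(v)/\rho\big).
\]
Then $g$ is Lipschitz on $Q$, and $g=g_0$ on $\partial Q$. The set $g(T)$ is contained in finitely many Lipschitz images of rectangles, so it has measure zero.

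Let $u,u'\in Q\setminus T$ with $|g(u)-g(u')|\le\de$. Let $R\ni\pi(u)$ and $R'\ni\pi(u')$ be subcubes. If $R=R'$, the connected set $\pi^{-1}(R)$ contains both points. Otherwise one of our segments $\ell$ joins $R$ to $R'$. Take the union of $\pi^{-1}(R)$, $\pi^{-1}(R')$, the segment $\ell$, and the two half-balls of radius $\rho$ at its ends, on which $g$ is constant. This set is connected and contains $u$ and $u'$. In both cases $|g-g(u)|\le4\de$ on the set obtained.
\end{proof}

\end{document}
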